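\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{rmk}[Th]{Remark}

\title{A short proof of the Local Single Ring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=UTV$, where $T$ is a deterministic $N\times N$ matrix and $U,V$ are independent Haar unitary matrices. We give an elementary proof of Benaych-Georges's local law for the eigenvalues of $A$. It rests on a \emph{determinant inequality}, proved by induction on the dimension: the mean of $\log|\det(z-A)|$ is never below the value predicted by free probability. A second moment computation bounds the same quantity from above. No random resolvent, concentration inequality or smallest singular value estimate is needed. The argument also gives a non-asymptotic law, valid for every $T$ and effective at all scales much larger than $\sqrt{(\log N)/N}$.
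\end{abstract}

\maketitle

\section*{Introduction}

The Single Ring Theorem of Guionnet, Krishnapur and Zeitouni \cite{GKZ} locates the eigenvalues of $A=UTV$, where $T$ is a deterministic $N\times N$ matrix and $U,V$ are independent and Haar-distributed on the unitary group. Suppose that the singular values of $T$ have a compactly supported limit distribution $\nu$. Under some regularity assumptions, the eigenvalues of $A$ then have the limit distribution
\begin{equation}\label{eq:mu}
\mu:=\frac1{2\pi}\Delta_z\Big(\int\log|x|\,\nu_{\infty,z}(\ud x)\Big),\qquad
\nu_{\infty,z}:=\nu^s\boxplus\frac{\delta_{|z|}+\delta_{-|z|}}2 .
\end{equation}
Here $\nu^s$ is the symmetrization of $\nu$, $\boxplus$ is the free additive convolution, and the Laplacian is taken in the sense of distributions. This measure, computed by Haagerup and Larsen \cite{HL}, is carried by the ring $\{a\le|z|\le b\}$, where
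\begin{equation}\label{eq:ab}
a^{-2}:=\int x^{-2}\,\ud\nu(x)\in(0,+\infty],\qquad b^2:=\int x^2\,\ud\nu(x).
\end{equation}
Benaych-Georges \cite{BG} showed that, inside the ring, $\mu$ still describes the spectrum in discs of radius $(\log N)^{-\alpha}$, $\alpha<1/4$. This is the Local Single Ring Theorem, and our purpose is to prove it in a few pages.

Let us first recall how the existing proofs go. The eigenvalue distribution of $A$ is the Laplacian of $(2\pi N)^{-1}\log|\det(z-A)|$. In \cite{GKZ,BG}, and in the work of Bao, Erd\H{o}s and Schnelli \cite{BES}, which reaches the optimal scale $N^{-1/2+\epsilon}$, this logarithm is expanded over the singular values of $z-A$. Two hard steps follow. One needs a local law for these singular values, which \cite{BG} obtains from matrix subordination, a stability analysis and concentration of measure. One also needs to bound the smallest of them from below, which is a theorem of Rudelson and Vershynin \cite{RV}.

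We keep the determinant in one piece. For a compactly supported probability measure $\sigma$ on $[0,\infty)$, $r>0$ and $z\neq0$, set
\begin{equation}\label{eq:Phi}
\phi_\sigma(p,r):=\frac12\int\log\big(pr^2+(1-p)x^2\big)\,\ud\sigma(x),\qquad
\Phi_\sigma(z):=\sup_{0\le p\le1}\phi_\sigma(p,|z|).
\end{equation}
The function $\Phi_\nu$ is the potential appearing in \eqref{eq:mu}, written in another form. If $\nu_T$ is the singular value distribution of $T$, we show that
\begin{equation}\label{eq:sandwich}
N\Phi_{\nu_T}(z)\;\le\;\E\log|\det(z-A)|\;\le\;\frac12\log\E|\det(z-A)|^2\;\le\;N\Phi_{\nu_T}(z)+\frac12\log(N+1).
\end{equation}
The last inequality prevents $\log|\det(z-A)|$ from being much larger than $N\Phi_{\nu_T}(z)$. The first one then leaves no room, on average, for it to be much smaller. The local law follows by integrating against the Laplacian of a test function.

The upper bound in \eqref{eq:sandwich} comes from a formula of Fyodorov and Khoruzhenko \cite{FK}. They noticed that the growth rate of the second moment reproduces the measure of \cite{HL}, and asked for which ensembles the logarithm and the expectation commute asymptotically. To our knowledge, the lower bound is new. Its proof removes one dimension at a time, as Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY} did to write $\det(I-U)$ as a product of independent variables. For unitary matrices, this elimination is the map between unitary groups studied by Neretin \cite{Ner}. What we add is a choice of the eliminated direction for which a quadratic normalization is preserved exactly. Lower bounds of a similar spirit, for the mean logarithms of the moduli of the eigenvalues of $UT$, were proved by Dedieu and Shub \cite{DS}; they suggested our approach but are not used. For polynomials in GUE matrices, the recent preprint \cite{CKMYZ} also uses subharmonicity to avoid a smallest singular value bound for the model itself, though it needs one for an auxiliary ensemble.

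\medskip
\noindent{\bf Organization of the article:} The results are stated in Section \ref{sec:results}. In Section \ref{sec:prop}, the determinant inequality (Theorem \ref{th:det}) is turned into an estimate on $\log|\det(z-A)|$, from which Section \ref{sec:SRT} deduces the local law. The inequality itself is proved in Section \ref{sec:det}. The appendix checks that \eqref{eq:mu} and \eqref{eq:Phi} describe the same potential, and proves a tail bound that the main theorem does not need.

\medskip
\noindent{\bf Notation:} For a square matrix $M$, $\mu_M$ and $\nu_M$ are the empirical distributions of its eigenvalues and of its singular values. The Stieltjes transform of a finite signed measure $\sigma$ on $\R$ is $m_\sigma(w):=\int(x-w)^{-1}\ud\sigma(x)$, for $w\in\C^+:=\{\im w>0\}$. Lebesgue measure on $\C$ is $\ud^2z$, and $\|\cdot\|_1$ is the associated $L^1$ norm. The first vector of the canonical basis is $e_1$, and an empty determinant equals $1$. For $p\in[0,1]$ we always write $q:=1-p$.

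\section{Main results}\label{sec:results}

\subsection{Local law for the Single Ring Theorem}
Let $A=UTV$ be as in the introduction, the dependence on $N$ being implicit.

\begin{hyp}\label{hyp}
There are constants $K,\eta_0,C_0>0$ and a probability measure $\nu$, all independent of $N$, such that
\begin{itemize}
\item[(i)] $\|T\|\le K$,
\item[(ii)] $|m_{\nu_T-\nu}(w)|\le C_0/N$ whenever $\im w>\eta_0$.
\end{itemize}
\end{hyp}

The measures $\nu_T$ are then tight, and by (ii) their only limit point is $\nu$. So $\nu_T\to\nu$ weakly, and $\nu$ is carried by $[0,K]$. Let $\mu$ and $a$ be given by \eqref{eq:mu} and \eqref{eq:ab}.

\begin{Th}[Local Single Ring Theorem]\label{th:SRT}
Assume Hypothesis \ref{hyp}. Let $|z_0|>a$, let $f\in\mathcal C^2_c(\C)$, let $\eps_N>0$ tend to zero, and set
$$F_{z_0,\eps_N}(\lambda):=\eps_N^{-2}f\Big(\frac{\lambda-z_0}{\eps_N}\Big).$$
There are $c,C>0$ such that, for $N$ large enough,
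$$\E\Big|\int F_{z_0,\eps_N}\,\ud\mu_A-\int F_{z_0,\eps_N}\,\ud\mu\Big|\;\le\;C\,\|\Delta f\|_1\,\eps_N^{-2}N^{-c}.$$
In particular, if $\eps_N=(\log N)^{-\alpha}$ with $\alpha>0$, the difference of the two integrals tends to zero in probability.
\end{Th}

\begin{rmk}
The main theorem of \cite{BG} is the last assertion, for $\alpha<1/4$ and $a<|z_0|<b$, under the extra assumption that $\im m_{\nu_T}$ is bounded at distance $N^{-c}$ or more from the real line. We do not use that assumption, and $z_0$ may lie on the outer edge of the ring.
\end{rmk}

\subsection{A determinant inequality}
The following result is the heart of the proof.

\begin{Th}\label{th:det}
Let $X,Y$ be $n\times n$ complex matrices and let $U$ be an $n\times n$ Haar unitary matrix. For every $p\in[0,1]$,
$$\E\log|\det(UX-Y)|\;\ge\;\frac12\log\det\big(pX^*X+qY^*Y\big).$$
\end{Th}

The variable $\log|\det(UX-Y)|$ is bounded above, so its expectation is well defined in $[-\infty,\infty)$ and Fubini's theorem applies to it.

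\subsection{Local law in fixed dimension}
If $\sigma$ is carried by $[0,K]$, then $\Phi_\sigma$ is a nondecreasing convex function of $\log|z|$, and
$$\log|z|\le\Phi_\sigma(z)\le\log\max(|z|,K).$$
It is therefore locally integrable and subharmonic, and
$$\beta_\sigma:=\frac1{2\pi}\Delta\Phi_\sigma$$
is a probability measure. By Lemma \ref{lem:free}, $\mu=\beta_\nu$. On the way to Theorem \ref{th:SRT}, we compare $\mu_A$ with $\beta_{\nu_T}$, and this requires no hypothesis.

\begin{Th}\label{th:fixed}
Let $N\ge1$, let $T$ be any $N\times N$ matrix and let $F\in\mathcal C^2_c(\C)$. Set $D(F):=\int F\,\ud\mu_A-\int F\,\ud\beta_{\nu_T}$. Then
\begin{itemize}
\item[(a)] $\displaystyle \E|D(F)|\le\frac{\log(N+2)}{2\pi N}\,\|\Delta F\|_1$,
\item[(b)] $\displaystyle \p\Big(|D(F)|>\frac tN\,\|\Delta F\|_1\Big)\le2(N+1)\,\mre^{-\pi t}$ for all $t>0$.
\end{itemize}
\end{Th}

\begin{rmk}
Only (a) is used for Theorem \ref{th:SRT}. Since $\|\Delta F_{z_0,\eps_N}\|_1=\eps_N^{-2}\|\Delta f\|_1$, it gives a local law around every point of $\C$ as soon as $N\eps_N^2/\log N\to\infty$. Part (b), with $t=N^\epsilon$, contains the unitary case of the optimal bulk law of \cite{BES}. That paper also covers Haar orthogonal matrices. We do not, because we use the invariance of Haar measure under multiplication by a phase.
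\end{rmk}

\noindent{\bf Note about the constants $c,C$:} They are positive, depend only on $K,\eta_0,C_0,\nu,z_0$, and need not be the same at each occurrence.

\section{Statement and proof of Proposition \ref{prop:W}}\label{sec:prop}

For $z\neq0$, define
$$W(z):=\log|\det(z-A)|-N\Phi_{\nu_T}(z).$$

\begin{propo}\label{prop:W}
For every matrix $T$ and every $z\ne0$,
$$\E W(z)\ge0,\qquad \E\,\mre^{2W(z)}\le N+1,\qquad \E|W(z)|\le\log(N+2).$$
\end{propo}

\begin{proof}
By invariance of Haar measure, we may assume that $T$ is diagonal with entries $s_1,\dots,s_N\ge0$. As $z-A=U(zU^*V^*-T)V$ and $U^*V^*$ is Haar-distributed,
\begin{equation}\label{eq:law}
|\det(z-A)|\eqlaw|\det(zU-T)|.
\end{equation}

$\bullet$ Theorem \ref{th:det} with $X=zI$ and $Y=T$ gives $\E\log|\det(z-A)|\ge N\phi_{\nu_T}(p,|z|)$ for every $p$. This is the first inequality.

$\bullet$ For the second, we rederive the formula of \cite{FK}. Write $U_{S,S'}$ for the submatrix of $U$ with rows in $S$ and columns in $S'$. Then
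$$\det(zU-T)=\sum_{S\subset\{1,\dots,N\}}z^{|S|}\det U_{S,S}\prod_{i\notin S}(-s_i).$$
Distinct principal minors of $U$ are orthogonal in $L^2$: multiply by a phase a row that belongs to only one of them. For $|S|=k$, the variables $|\det U_{S,S'}|^2$, $|S'|=k$, have the same law, and they sum to $1$ by the Cauchy--Binet formula. Hence
$$\E|\det U_{S,S}|^2=\binom Nk^{-1}=(N+1)\int_0^1p^kq^{N-k}\,\ud p,$$
and summing over $S$ gives
$$\E|\det(zU-T)|^2=(N+1)\int_0^1\prod_{i=1}^N\big(p|z|^2+qs_i^2\big)\,\ud p\le(N+1)\,\mre^{2N\Phi_{\nu_T}(z)}.$$

$\bullet$ Finally, $|W|+W=2\max(W,0)\le\log(1+\mre^{2W})$. By the first two inequalities and the concavity of the logarithm,
$$\E|W(z)|\le\log\big(1+\E\,\mre^{2W(z)}\big)\le\log(N+2).\qedhere$$
\end{proof}

The first two inequalities are equalities when $T=I$ and $|z|=1$.

\section{Proofs of Theorems \ref{th:fixed} (a) and \ref{th:SRT} (Local laws)}\label{sec:SRT}

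\subsection{Proof of Theorem \ref{th:fixed} (a) (Local law in fixed dimension)}
As $\Delta\log|z-\lambda|=2\pi\delta_\lambda$, we have
\begin{equation}\label{eq:Green}
D(F)=\frac1{2\pi N}\int\Delta F(z)\,W(z)\,\ud^2z.
\end{equation}
Take absolute values and expectations, and apply Proposition \ref{prop:W}. \qed

\subsection{Proof of Theorem \ref{th:SRT} (Local Single Ring Theorem)}
It remains to replace $\nu_T$ by $\nu$, which is a deterministic matter. As in \cite{Kargin,BG}, a theorem of Hadamard carries the information on Stieltjes transforms closer to the real line. We only need it at a fixed distance from that line.

\begin{lem}\label{lem:stab}
Assume Hypothesis \ref{hyp} and let $r_0:=(a+|z_0|)/2>a$. For $N$ large enough,
$$\sup_{|z|\ge r_0}|\Phi_{\nu_T}(z)-\Phi_\nu(z)|\le CN^{-c}.$$
\end{lem}

\begin{proof}
$\bullet$ We first keep $p$ away from $0$. The function $\phi_\sigma(p,r)$ is concave in $p$, and for $0<p<1$,
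\begin{equation}\label{eq:deriv}
2\,\partial_p\phi_\sigma(p,r)=\int\frac{r^2-x^2}{pr^2+qx^2}\,\ud\sigma(x).
\end{equation}
The integrand is nonincreasing in $p$ and nondecreasing in $r$. For $\sigma=\nu$ and $r=r_0$, monotone convergence shows that \eqref{eq:deriv} tends to $r_0^2a^{-2}-1>0$ as $p\downarrow0$. So we can fix $p_0\in(0,1)$ with $\partial_p\phi_\nu(p_0,r_0)>0$. By weak convergence, $\partial_p\phi_{\nu_T}(p_0,r_0)>0$ for $N$ large, and both inequalities persist for $r\ge r_0$. By concavity, when $|z|\ge r_0$, the suprema defining $\Phi_\nu(z)$ and $\Phi_{\nu_T}(z)$ may both be restricted to $p\in[p_0,1]$.

$\bullet$ Let $r\ge r_0$ and $\theta:=\nu_T-\nu$, a signed measure on $[0,K]$ with total mass $0$ and total variation at most $2$. At $p=1$, $\phi_{\nu_T}$ and $\phi_\nu$ coincide. For $p\in[p_0,1)$, set $t:=r\sqrt{p/q}$, so that $t\ge t_0:=r_0\sqrt{p_0}$. Then
\begin{equation}\label{eq:diff}
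\phi_{\nu_T}(p,r)-\phi_\nu(p,r)=\frac12\int\log(x^2+t^2)\,\ud\theta(x)=-\int_t^\infty\im m_\theta(\ii s)\,\ud s,
\end{equation}
because the last two expressions have the same derivative in $t$ and vanish at infinity.

$\bullet$ We have $|m_\theta|\le4/t_0$ on $\{\im w\ge t_0/2\}$ and $|m_\theta|\le C_0/N$ on $\{\im w\ge\eta_0+t_0\}$. Hadamard's three lines theorem, in the strip between these two heights, gives $|m_\theta(\ii s)|\le\delta:=CN^{-2c}$ for all $s\ge t_0$. Moreover, as $\theta$ has mass $0$,
$$|m_\theta(\ii s)|=\Big|\int\frac{x\,\ud\theta(x)}{\ii s(x-\ii s)}\Big|\le\frac{2K}{s^2}.$$
So \eqref{eq:diff} is at most $\int_0^\infty\min(\delta,2Ks^{-2})\,\ud s=2\sqrt{2K\delta}$ in absolute value.
\end{proof}

We can now prove the theorem. Let $F:=F_{z_0,\eps_N}$. For $N$ large, $F$ is supported in $\{|z|\ge r_0\}$. Since $\mu=\beta_\nu$ by Lemma \ref{lem:free},
$$\int F\,\ud\mu_A-\int F\,\ud\mu=D(F)+\frac1{2\pi}\int\Delta F(z)\,\big(\Phi_{\nu_T}(z)-\Phi_\nu(z)\big)\,\ud^2z.$$
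As $\|\Delta F\|_1=\eps_N^{-2}\|\Delta f\|_1$, Theorem \ref{th:fixed} (a) and Lemma \ref{lem:stab} give
$$\E\Big|\int F\,\ud\mu_A-\int F\,\ud\mu\Big|\le\frac{\|\Delta f\|_1}{2\pi\eps_N^2}\Big(\frac{\log(N+2)}N+CN^{-c}\Big).$$
This is the stated bound, and convergence in probability follows from Markov's inequality. \qed

\section{Proof of Theorem \ref{th:det} (Determinant inequality)}\label{sec:det}

\subsection{Preliminaries}
Fix $p\in[0,1]$, and call a pair $(X,Y)$ of square matrices \emph{normalized} if
$$pX^*X+qY^*Y=I.$$
The next lemma lowers the dimension by one without leaving this class.

\begin{lem}\label{lem:red}
Let $(X,Y)$ be a normalized pair of size $n\ge1$, and let $u$ be a unit vector such that $v:=Y^*u$ is also a unit vector. Let $Q$ and $U'$ be independent Haar unitary matrices of sizes $n$ and $n-1$, and set $\gamma:=e_1^*QXv$. There is a normalized pair $(\wt X,\wt Y)$ of size $n-1$, whose randomness comes only from $Q$, such that
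$$|\det(UX-Y)|\eqlaw|1-\gamma|\;|\det(U'\wt X-\wt Y)|.$$
\end{lem}

\begin{proof}
Choose unitary matrices $L,R$ with $L^*e_1=u$ and $Re_1=v$. Replacing $(X,Y,u,v)$ by $(XR,LYR,e_1,e_1)$ affects neither the normalization, nor $\gamma$, nor the law of $|\det(UX-Y)|$. So we may assume that $u=v=e_1$. In blocks of sizes $1$ and $n-1$, we then have
$$QX=\begin{pmatrix}\gamma&\ell\\ \xi&X'\end{pmatrix},\qquad
Y=\begin{pmatrix}1&0\\ \zeta&Y'\end{pmatrix}.$$
The law of $\gamma$ is rotation invariant, so $\gamma\ne1$ almost surely. Define
$$g:=\frac{\ell}{1-\gamma},\qquad\wt X:=X'+\xi g,\qquad\wt Y:=Y'+\zeta g.$$
The matrix $U:=\operatorname{diag}(1,U')\,Q$ is Haar-distributed, and Schur's complement formula gives
$$\det(UX-Y)=\det\begin{pmatrix}\gamma-1&\ell\\ U'\xi-\zeta&U'X'-Y'\end{pmatrix}=(\gamma-1)\det(U'\wt X-\wt Y).$$
To check the normalization, note that $\gamma g+\ell=g$. So the $n\times(n-1)$ matrix $J:=\begin{pmatrix}g\\ I\end{pmatrix}$ satisfies
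$$QXJ=\begin{pmatrix}g\\ \wt X\end{pmatrix},\qquad YJ=\begin{pmatrix}g\\ \wt Y\end{pmatrix}.$$
Since $p+q=1$, it follows that
$$g^*g+I=J^*J=J^*(pX^*X+qY^*Y)J=g^*g+p\wt X^*\wt X+q\wt Y^*\wt Y.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{th:det} (Determinant inequality)}
Let $H:=pX^*X+qY^*Y$. If $H$ is singular, there is nothing to prove. Otherwise, multiplying $X$ and $Y$ on the right by $H^{-1/2}$ subtracts $\frac12\log\det H$ from both sides. So we have to show that
\begin{equation}\label{eq:goal}
\E\log|\det(UX-Y)|\ge0\qquad\text{for every normalized pair }(X,Y).
\end{equation}
We use induction on $n$, the case $n=0$ being trivial. Recall that, by Jensen's formula, the mean of $\log|P|$ on the unit circle is at least $\log|P(0)|$ for every polynomial $P$.

$\bullet$ Suppose that $|\det Y|\ge1$. As $wU\eqlaw U$ for $|w|=1$, Jensen's formula for $P(w)=\det(wUX-Y)$ gives
$$\E\log|\det(UX-Y)|\ge\log|\det Y|\ge0.$$
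The case $|\det X|\ge1$ is the same, since $|\det(UX-Y)|=|\det(U^*Y-X)|$.

$\bullet$ Suppose now that $|\det X|<1$ and $|\det Y|<1$. Then $X^*X$ and $Y^*Y$ each have an eigenvalue smaller than $1$. By the normalization, $0<p<1$ and $Y^*Y$ also has an eigenvalue larger than $1$. So $u\mapsto\|Y^*u\|$ takes values on both sides of $1$ on the unit sphere of $\C^n$, which is connected, and there is a unit vector $u$ with $\|Y^*u\|=1$. Apply Lemma \ref{lem:red}, then the induction hypothesis conditionally on $Q$. We get
$$\E\log|\det(UX-Y)|\ge\E\log|1-\gamma|.$$
The right-hand side is nonnegative by Jensen's formula, because the law of $\gamma$ is rotation invariant. This proves \eqref{eq:goal}. \qed

\section{Appendix}

\subsection{Free convolution and the potential $\Phi_\nu$}
This subsection involves no random matrix: it only rewrites formula \eqref{eq:mu}. We use the standard analytic description of $\boxplus$.

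\begin{Th}[{\cite[Theorem 4.1]{BB}}]\label{th:sub}
Let $\mu_1,\mu_2$ be probability measures on $\R$. There is a unique pair of analytic maps $\omega_1,\omega_2:\C^+\to\C^+$ such that $\im\omega_j(w)\ge\im w$, $\omega_j(\ii\eta)/(\ii\eta)\to1$ as $\eta\to+\infty$, and
$$m_{\mu_1\boxplus\mu_2}(w)=m_{\mu_1}(\omega_1(w))=m_{\mu_2}(\omega_2(w))=\frac{-1}{\omega_1(w)+\omega_2(w)-w}.$$
\end{Th}

The following identity is a variational form of the computations of \cite{HL,HS}; see also \cite[Section 2]{FK}. We include a proof for completeness.

\begin{lem}\label{lem:free}
For every compactly supported probability measure $\nu$ on $[0,\infty)$ and every $z\ne0$,
$$\int\log|x|\,\nu_{\infty,z}(\ud x)=\Phi_\nu(z).$$
\end{lem}

\begin{proof}
Let $r:=|z|$, and apply Theorem \ref{th:sub} to $\nu^s$ and $(\delta_r+\delta_{-r})/2$. These measures are symmetric, so uniqueness gives $\omega_j(-\bar w)=-\overline{\omega_j(w)}$. Hence, for $\eta>0$, we have $\omega_j(\ii\eta)=\ii y_j$ with $y_j=y_j(\eta)>0$, and
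\begin{equation}\label{eq:h}
h:=\int\frac{\eta\,\nu_{\infty,z}(\ud x)}{x^2+\eta^2}=\int\frac{y_1\,\ud\nu(x)}{x^2+y_1^2}=\frac{y_2}{r^2+y_2^2}=\frac1{y_1+y_2-\eta}.
\end{equation}
Let $\Lambda(\eta):=\frac12\int\log(x^2+\eta^2)\,\nu_{\infty,z}(\ud x)$. Then
$$\Lambda(\eta)=\frac12\int\log(x^2+y_1^2)\,\ud\nu(x)+\frac12\log(r^2+y_2^2)-\log(y_1+y_2-\eta),$$
since both sides have derivative $h$ in $\eta$ and equal $\log\eta+o(1)$ at infinity. The last equality in \eqref{eq:h} reads $y_1=\eta+r^2/y_2$. Therefore $\Lambda(\eta)=G(y_2)$, where, for fixed $\eta$,
$$G(y):=\frac12\int\log\Big(x^2+\Big(\eta+\frac{r^2}y\Big)^2\Big)\ud\nu(x)+\frac12\log\frac{y^2}{r^2+y^2}.$$
By \eqref{eq:h} again, $G'(y_2)=\frac{r^2}{y_2^2}\big(\frac{y_2}{r^2+y_2^2}-h\big)=0$. In the variable $p=r^2/(r^2+y^2)$, the function $G$ becomes
$$G_\eta(p):=\frac12\int\log\big(pr^2+qx^2+q\eta^2+2r\eta\sqrt{pq}\,\big)\,\ud\nu(x),$$
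which is continuous and concave on $[0,1]$. Its critical point is thus a maximum, and $\Lambda(\eta)=\max_{[0,1]}G_\eta$.

Now let $\eta\downarrow0$. By monotone convergence, $\Lambda(\eta)$ decreases to $\Lambda_0:=\int\log|x|\,\nu_{\infty,z}(\ud x)$ and $G_\eta(p)$ decreases to $\phi_\nu(p,r)$. Hence $\Lambda_0\ge\Phi_\nu(z)$. Conversely, the sets $\{G_\eta\ge\Lambda_0\}$ are nonempty, compact and nested, so they have a common point $p$. At that point, $\phi_\nu(p,r)\ge\Lambda_0$.
\end{proof}

\begin{rmk}
For $a<r<b$ and $\sigma=\nu$, the derivative \eqref{eq:deriv} is positive near $p=0$ and negative near $p=1$, and its own derivative in $p$ is negative. By the implicit function theorem, $\Phi_\nu$ is smooth in the open ring. So the Laplacian in \eqref{eq:mu} may also be read there in the classical sense, as the density of $\mu$.
\end{rmk}

\subsection{Proof of Theorem \ref{th:fixed} (b) (Exponential tails)}
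Lemma \ref{lem:red} also controls a negative moment.

\begin{lem}\label{lem:neg}
Let $X,Y$ be $n\times n$ matrices such that $M(X,Y):=\max_{0\le p\le1}\det(pX^*X+qY^*Y)$ is positive. Then
$$\E|\det(UX-Y)|^{-1/2}\le(n+1)\,M(X,Y)^{-1/4}.$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $p$ attain the maximum. Exchanging $X$ and $Y$ if necessary, we may assume that $p<1$. As in Section \ref{sec:det}, we may also assume that $(X,Y)$ is normalized for this $p$, so that $M(X,Y)=1$. The derivative of the determinant at $p$ is then $\Tr X^*X-\Tr Y^*Y$. It vanishes if $p>0$ and is nonpositive if $p=0$.

We claim that Lemma \ref{lem:red} applies with $\|Xv\|\le1$.
\begin{itemize}
\item If $p>0$, then $\Tr Y^*Y=n$, so some unit vector $u$ has $\|Y^*u\|=1$. For $v=Y^*u$ we have $\|Yv\|\ge u^*Yv=1$, and the normalization gives $\|Xv\|\le1$.
\item If $p=0$, then $Y$ is unitary and $\Tr X^*X\le n$. Take a unit vector $v$ with $\|Xv\|\le1$, and $u:=Yv$.
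\end{itemize}
In both cases, $|\gamma|\le1$ and $\E|\gamma|^2\le1/n$. Write $(1-w)^{-1/4}=\sum_{j\ge0}b_jw^j$. Then $b_0=1$ and, by Parseval's identity,
$$\sum_{j\ge0}b_j^2=\frac1\pi\int_0^\pi|1-\mre^{\ii s}|^{-1/2}\,\ud s\le\frac1\pi\int_0^\pi\Big(\frac{2s}\pi\Big)^{-1/2}\ud s=\sqrt2<2.$$
By rotation invariance, $\E|1-\gamma|^{-1/2}=\sum_jb_j^2\,\E|\gamma|^{2j}\le1+1/n$. Since $M(\wt X,\wt Y)\ge1$, Lemma \ref{lem:red} and the induction hypothesis give $\E|\det(UX-Y)|^{-1/2}\le(1+1/n)\,n=n+1$.
\end{proof}

We conclude with the argument used by Sodin \cite{Sodin} for zeros of Gaussian analytic functions. Let $z\ne0$. As $M(zI,T)=\mre^{2N\Phi_{\nu_T}(z)}$, Lemma \ref{lem:neg} and \eqref{eq:law} give $\E\,\mre^{-W(z)/2}\le N+1$. Proposition \ref{prop:W} gives $\E\,\mre^{W(z)/2}\le(N+1)^{1/4}$. Hence $\E\,\mre^{|W(z)|/2}\le2(N+1)$. We may assume that $F\ne0$. By \eqref{eq:Green} and Jensen's inequality for the probability measure $|\Delta F(z)|\,\ud^2z/\|\Delta F\|_1$,
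$$\E\exp\Big(\frac{\pi N|D(F)|}{\|\Delta F\|_1}\Big)\le\int\E\,\mre^{|W(z)|/2}\,\frac{|\Delta F(z)|}{\|\Delta F\|_1}\,\ud^2z\le2(N+1).$$
Markov's inequality gives (b). \qed

\end{document}
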